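\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{\bf A short proof of uniqueness\\ for an inverse problem for a semilinear\\ time-fractional diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A new proof is given of the theorem of Janno and Kasemets on the recovery of a space-dependent factor in a semilinear time-fractional diffusion equation from a time integral of the state. The elliptic maximum principle is applied to a weighted $L_1$-norm in time and combined with a scalar inequality of Kato type. No auxiliary evolution problem is solved, and less smoothness is required.
\end{abstract}

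\section*{Introduction}

Reaction and slow diffusion in inhomogeneous media are often modelled by semilinear equations with a fractional time derivative. If the intensity of the reaction is an unknown function of the position, one may try to recover it from the final state or from a time average of the state.

For parabolic equations, uniqueness under monotonicity conditions goes back to Isakov \cite{Is} and to Prilepko and Kostin \cite{PK}; a semilinear case is treated in \cite{BC}. Janno and Kasemets \cite[Theorem 3]{JK} proved uniqueness for the semilinear fractional equation, with data integrated against an arbitrary positive measure. Final data for more general memory kernels were later studied in \cite{KJ}.

The proof in \cite{JK} adapts Isakov's method. The difference of two factors is split into its positive and negative parts. Two direct problems are solved with these parts as sources, and two more for the fractional derivatives of their solutions. A positivity principle is applied to all four. This requires an existence theory in H\"older spaces, built on maximal $L_p$-regularity and on abstract Volterra equations, and Gronwall arguments that identify the solutions. We know of no proof of the theorem that departs from this scheme.

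Here we work only with the difference $u$ of the two given states. For a suitable constant $\Theta$ and weight $m$, we put $v=(D_t^\beta-\Theta)u$ and write the equality of the data as $\int_0^T mv\,dt=0$. We show that $v$ cannot change its sign in time at a point $x$ where $\int_0^T m|v|\,dt$ is maximal. The maximum is therefore zero. Beyond elementary analysis, we use two classical facts: elliptic Schauder regularity and the positivity of a Mittag-Leffler function.

The linearization, the operator $D_t^\beta-\Theta$, the product formula \eqref{prod} and the treatment of boundary extrema in Lemma 1\,(i) are already present in \cite{JK}. Lemma 2 is a variant of Kato's inequality \cite{Ka}. It rests on the known ``fundamental identity'' for fractional derivatives, see \cite[Sect.~6]{KSVZ} and \cite[Sect.~4]{Za}. Replacing a norm by a supporting linear functional, as in Lemma 1\,(ii), is a familiar device for elliptic systems, cf.\ \cite{We}. What we believe to be new is the choice of the norm, Lemma 3, and their use in place of the splitting.

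Section 1 states the problem and Section 2 collects the tools. The scalar inequality is derived in Section 3 and the main theorem in Section 4. Section 5, which is not needed for the main theorem, obtains the second uniqueness theorem of \cite{JK} in the same way. In Section 6 we check that our statements contain those of \cite{JK}.

\section{Problem formulation}

Fix $\beta\in(0,1)$ and $\alpha\in(0,1-\beta)$, and put $\gamma=\alpha+\beta$. In a bounded domain $\Omega\subset\R^n$ of class $C^{2+\alpha}$ consider the problem
\begin{align}
&D_t^\beta[u-u_0]=Au+a(u,t,x)z(x)+b(u,t,x)\quad\text{in }(0,T)\times\Omega,\label{eq}\\
&u(0,\cdot)=u_0\quad\text{in }\Omega,\qquad \B u=g\quad\text{on }(0,T)\times\partial\Omega.\label{ibc}
\end{align}
Here $D_t^\beta=\frac{d}{dt}J^{1-\beta}$, where $J^\theta$ denotes convolution on $(0,t)$ with $t^{\theta-1}/\Gamma(\theta)$. The operator
$$
A=\sum_{i,j=1}^n a_{ij}(x)\partial_{x_i}\partial_{x_j}+\sum_{j=1}^n a_j(x)\partial_{x_j},\qquad a_{ij},a_j\in C^\alpha(\Ob),
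$$
is uniformly elliptic. The boundary operator is $\B u=u$ (case I) or $\B u=\omega\cdot\nabla u$ (case II), where $\omega\in(C^{1+\alpha}(\partial\Omega))^n$ and $\omega\cdot\nu>0$ for the outer normal $\nu$.

We only require the equation and the boundary condition to hold for almost every $t$. They may be understood classically, or with $u(t,\cdot)\in W_p^2(\Omega)$ for a fixed $p\in(1,\infty)$. Either notion may be adopted throughout.

Let $\mu$ be a finite positive Borel measure on $[0,T]$ with
$$
t^*:=\max\supp\mu>0 .
$$

\noindent{\bf IP}. Given $a,b,u_0,g$ and $d$, find $(z,u)$ satisfying \eqref{eq}, \eqref{ibc} and
\begin{equation}\label{data}
\int u(t,x)\,d\mu(t)=d(x),\qquad x\in\Omega.
\end{equation}
Integrals without limits are taken over $[0,T]$. Final data correspond to the Dirac measure at $T$.

\section{Preliminaries}

For a Banach space $X$, let $C_0^\gamma(X)$ consist of the functions $f\in C^\gamma([0,T];X)$ with $f(0)=0$, and let $C_0^\gamma=C_0^\gamma(\R)$. Functions that vanish at $t=0$ are extended by zero to $t<0$. We set $\sgn0=0$.

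Fix $\Theta\in\R$ and put $L=D_t^\beta-\Theta$. For $f\in C_0^\gamma(X)$ we have Marchaud's formula
\begin{equation}\label{march}
Lf(t)=\int_0^\infty[f(t)-f(t-s)]\,k(s)\,ds-\Theta f(t),\qquad k(s)=\frac{\beta s^{-1-\beta}}{\Gamma(1-\beta)}.
\end{equation}
Indeed, the integral is continuous in $t$ because $\gamma>\beta$, and its primitive $\int_0^\infty[J^1f(t)-J^1f(t-s)]k(s)\,ds$ equals $J^{1-\beta}f(t)$ by integration by parts. In particular, $Lf\in C([0,T];X)$ and $Lf(0)=0$.

We note two consequences of \eqref{march}. Firstly, convolution with an integrable kernel, which maps $C_0^\gamma(X)$ into itself, commutes with $L$. Secondly, for $c\in C^\gamma[0,T]$ and $f\in C_0^\gamma$,
\begin{equation}\label{prod}
L(cf)=cLf-Kf,\qquad Kf(t)=\int_0^t[c(t-s)-c(t)]f(t-s)k(s)\,ds.
\end{equation}
The operator $K$ is bounded in the maximum norm. Its kernel is nonnegative if $c$ is nonincreasing.

Next, let $R=\sum_{j\ge0}\Theta^jJ^{(j+1)\beta}$, that is,
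$$
Rf(t)=\int_0^t r(s)f(t-s)\,ds,\qquad r(s)=s^{\beta-1}E_{\beta,\beta}(\Theta s^\beta),
$$
where $E_{\beta,\theta}(\zeta)=\sum_{j\ge0}\zeta^j/\Gamma(\beta j+\theta)$. Since $R=J^\beta(I+\Theta R)$ and $D_t^\beta J^\beta=I$, we have $RLf=LRf=f$ for $f\in C_0^\gamma$.

By Pollard's theorem \cite{Po}, $s\mapsto E_{\beta,1}(-s)$ is the Laplace transform of a positive measure on $[0,\infty)$. This function is not constant, so its derivative is strictly negative for $s>0$. Hence $E_{\beta,\beta}=\beta E_{\beta,1}'$ is positive on $(-\infty,0)$, and it is obviously positive on $[0,\infty)$. Moreover, $r/k$ is bounded on $(0,T]$. Thus, for some $\delta>0$,
\begin{equation}\label{rk}
0<\delta r\le k\quad\text{on }(0,T].
\end{equation}

Define the weight $m(t)=\int_{(t,T]}r(s-t)\,d\mu(s)$. It is positive for $t<t^*$ and zero for $t\ge t^*$. By Fubini's theorem, $m\in L_1(0,T)$ and $\int mf\,dt=\int Rf\,d\mu$ for continuous $f$. Therefore
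\begin{equation}\label{dual}
\int m\,Lf\,dt=\int f\,d\mu,\qquad f\in C_0^\gamma.
\end{equation}

Schauder regularity will be used in the following form. {\it If $y\in C^\alpha(\Ob)$ is a classical or $W_p^2$ solution of $Ay=\phi$, $\B y=0$ with $\phi\in C^\alpha(\Ob)$, then $y\in C^{2+\alpha}(\Ob)$ and}
\begin{equation}\label{schauder}
\|y\|_{C^{2+\alpha}(\Ob)}\le C\bigl(\|\phi\|_{C^\alpha(\Ob)}+\|y\|_{C^\alpha(\Ob)}\bigr).
\end{equation}
This follows from the solvability in $C^{2+\alpha}(\Ob)$ of the problem for $A-\lambda$ with large $\lambda$ \cite[Sects.~6.3, 6.7]{GT}, and from uniqueness for that problem among classical solutions \cite[Ch.~3]{GT} and in $W_p^2$ \cite[Sect.~3.1.1]{Lu}.

\medskip\noindent
{\bf Lemma 1} (a maximum principle). {\it
{\rm (i)} If $y\in C^2(\Ob)$, $\B y=0$, and $y$ attains a positive maximum over $\Ob$ at $x_0$, then $Ay(x_0)\le0$.

{\rm (ii)} Let $0\le\rho\in L_1(0,T)$, $v\in C([0,T];C^2(\Ob))$ and $\B v=0$. If the function $W(x)=\int\rho(t)|v(t,x)|\,dt$ attains a positive maximum over $\Ob$ at $x_0$, then}
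$$
\int\rho(t)\,\sgn v(t,x_0)\,Av(t,x_0)\,dt\le0 .
$$

\noindent{\it Proof}. (i) This is clear for $x_0\in\Omega$. If $x_0\in\partial\Omega$, we are in case II. The derivatives of $y$ at $x_0$ along $\partial\Omega$ and along $\omega$ vanish, so $\nabla y(x_0)=0$. By Taylor's formula, the Hessian form of $y$ at $x_0$ is nonpositive on the half-space $\xi\cdot\nu<0$. Being even and continuous, it is nonpositive everywhere. Hence $Ay(x_0)\le0$.

(ii) The function $y(x)=\int\rho(t)\sgn v(t,x_0)\,v(t,x)\,dt$ satisfies $y\le W$ and $y(x_0)=W(x_0)$. Apply (i) to it. \hfill$\Box$

\section{Kato-type inequality}

In this section all functions depend on $t$ only. For $v\in C[0,T]$ put
$$
Nv=R|v|-|Rv| .
$$
The map $N$ is continuous in $C[0,T]$. Since $r>0$, we have $Nv\ge0$, and
\begin{equation}\label{sign}
Nv(t)=0\quad\Longrightarrow\quad v\text{ does not change its sign on }[0,t].
\end{equation}

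\noindent{\bf Lemma 2}. {\it If $v\in C_0^\gamma$, then $(\sgn v)\,Lv\ge L|v|+\delta Nv$.}

\medskip\noindent{\it Proof}. Let $\sigma=\sgn v$. By \eqref{march},
$$
\sigma(t)Lv(t)-L|v|(t)=\int_0^t\bigl[\,|v(t-s)|-\sigma(t)v(t-s)\bigr]k(s)\,ds .
$$
The bracket is nonnegative. By \eqref{rk}, the integral is at least $\delta(R|v|-\sigma Rv)(t)\ge\delta Nv(t)$. \hfill$\Box$

\medskip\noindent
{\bf Lemma 3}. {\it Let $c\in C^\gamma[0,T]$ be nonnegative and nonincreasing, let $h\in C_0^\gamma$ satisfy $Lh\ge0$, and let $z\in\R$. For $v\in C_0^\gamma$ put $\varphi=v+cRv-zh$. Then}
\begin{equation}\label{key}
\delta\int m\,Nv\,dt\le\int m\,(\sgn v)\,L\varphi\,dt+\Bigl|\int\varphi\,d\mu\Bigr| .
\end{equation}

\noindent{\it Proof}. Let $\sigma=\sgn v$. The kernels of $K$ and $R$ are nonnegative, so \eqref{prod} gives
$$
\sigma L(cRv)=c|v|-\sigma KRv\ge c|v|-KR|v|=L(cR|v|).
$$
Also $-\sigma zLh\ge-|z|Lh$. Adding these two inequalities to that of Lemma 2, we get
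$$
\sigma L\varphi\ge L\psi+\delta Nv,\qquad\text{where }\ \psi=|v|+cR|v|-|z|h\in C_0^\gamma .
$$
Multiply by $m$ and integrate. This yields \eqref{key}, because \eqref{dual} and $c\ge0$ imply
$$
\int m\,L\psi\,dt=\int\psi\,d\mu\ge\Bigl|\int(v+cRv)\,d\mu\Bigr|-\Bigl|\int zh\,d\mu\Bigr|\ge-\Bigl|\int\varphi\,d\mu\Bigr| .\eqno\Box
$$

\section{Uniqueness in the general case}

{\bf Theorem 1}. {\it Let $(z^1,u^1)$ and $(z^2,u^2)$ be solutions of {\rm IP} with
\begin{equation}\label{reg}
z^j\in C^\alpha(\Ob),\qquad u^j\in C^{\alpha+\beta}([0,T];C^\alpha(\Ob)).
\end{equation}
Let $\hat m$ and $\tilde m$ be the least and the greatest of the values of $u^1$ and $u^2$. Put $G=[\hat m,\tilde m]\times[0,T]\times\Ob$ and
$$
F(w,t,x)=a(w,t,x)z^2(x)+b(w,t,x),\qquad h(t,x)=a(u^1(t,x),t,x).
$$
Assume the following.
\begin{description}
\item[\rm(H1)] Uniformly on $G$, the functions $a,a_w,b_w$ are Lipschitz in $w$, $\gamma$-H\"older in $t$ and $\alpha$-H\"older in $x$.
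\item[\rm(H2)] On $G$, the function $F_w$ is nondecreasing in $w$ and in $t$. Unless it is independent of $w$, both $u^1$ and $u^2$ are nondecreasing in $t$.
\item[\rm(H3)] $h(0,\cdot)=0$, and for each $x\in\Omega$ the function $h(\cdot,x)$ is positive on some interval $(0,\eps_x)$.
\item[\rm(H4)] For some $\Theta\in\R$ we have $F_w\le\Theta$ on $G$ and $(D_t^\beta-\Theta)h\ge0$.
\end{description}
Then the two solutions coincide.}

\medskip\noindent{\it Proof}. {\it Step 1: linearization.} Take $\Theta$ from (H4) and put
$$
u=u^2-u^1,\quad z=z^2-z^1,\quad v=Lu,\quad c=\Theta-\int_0^1F_w\bigl((1-s)u^1+su^2,t,x\bigr)ds .
$$
By (H4) and (H2), $c$ is nonnegative and nonincreasing in $t$. By (H1) and \eqref{reg}, $c$ and $h$ are uniformly $\gamma$-H\"older in $t$ and $\alpha$-H\"older in $x$. Subtraction of the two problems gives $u(0,\cdot)=0$ and
\begin{equation}\label{lin}
Au=v+cu-zh,\qquad \B u=0,\qquad\int u\,d\mu=0 .
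\end{equation}
As $u\in C_0^\gamma(C^\alpha(\Ob))$, the function $v+cu-zh$ is bounded in $C^\alpha(\Ob)$ uniformly in $t$. By \eqref{schauder}, $u(t,\cdot)$ lies for almost all $t$ in a fixed closed ball of $C^{2+\alpha}(\Ob)$. This ball is compact in $C^2(\Ob)$ and $u$ is continuous, so $u\in C([0,T];C^2(\Ob))$. Thus \eqref{lin} holds for all $t$ and up to the boundary, and
\begin{equation}\label{Amean}
\int Au\,d\mu=A\int u\,d\mu=0\quad\text{in }\Ob .
\end{equation}

{\it Step 2: averaging.} To make Lemmas 1 and 3 applicable, we use the averages $f_\eps(t)=\frac1\eps\int_{t-\eps}^tf(s)\,ds$. They are continuously differentiable in $t$ and tend uniformly to $f$ as $\eps\to0$, whenever $f$ is continuous and vanishes at $t=0$. In particular $u_\eps\in C_0^\gamma(C^2(\Ob))$, and
$$
v_\eps=Lu_\eps\in C([0,T];C^2(\Ob))\cap C_0^\gamma(C(\Ob)),\qquad\B v_\eps=0,\qquad Rv_\eps=u_\eps .
$$
Put $\varphi^\eps=v_\eps+cu_\eps-zh$. By \eqref{prod}, applied at each $x$, and \eqref{lin},
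\begin{align*}
L\varphi^\eps&=Lv_\eps+cv_\eps-Ku_\eps-zLh,\\
Av_\eps=L\bigl((Au)_\eps\bigr)&=Lv_\eps+(cv-Ku-zLh)_\eps .
\end{align*}
The term $Lv_\eps$ cancels in the difference. Hence, uniformly on $[0,T]\times\Ob$,
\begin{equation}\label{conv}
L\varphi^\eps-Av_\eps\to0\qquad\text{and}\qquad\varphi^\eps\to Au .
\end{equation}

{\it Step 3: the maximum point.} We claim that
$$
W(x)=\int m(t)\,|v(t,x)|\,dt
$$
vanishes identically. Suppose that $\max W>0$. The functions $\int m|v_\eps|\,dt$ tend uniformly to $W$, so for small $\eps$ they attain positive maxima at some points $x_\eps\in\Ob$. Along a sequence $\eps\to0$, these points converge to a maximum point $x^*$ of $W$. At $x=x_\eps$, Lemma 3 together with \eqref{conv} and \eqref{Amean} gives
$$
\delta\int m\,Nv_\eps\,dt\le\int m\,(\sgn v_\eps)\,Av_\eps\,dt+o(1).
$$
The integral on the right is nonpositive by Lemma 1\,(ii). In the limit we obtain $\int m(t)Nv(t,x^*)\,dt\le0$. Since $m>0$ on $[0,t^*)$, it follows that $Nv(t^*,x^*)=0$. By \eqref{sign}, $v(\cdot,x^*)$ does not change its sign on $[0,t^*]$, and $m$ vanishes outside this interval. Therefore, by \eqref{dual} and \eqref{lin},
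$$
W(x^*)=\Bigl|\int m(t)v(t,x^*)\,dt\Bigr|=\Bigl|\int u(t,x^*)\,d\mu\Bigr|=0 .
$$
This contradiction proves the claim. Consequently $v$, and with it $u=Rv$, vanishes on $[0,t^*]\times\Ob$.

\smallskip
{\it Step 4: conclusion.} For $t\le t^*$, equation \eqref{lin} now reads $zh=0$. By (H3), $z=0$. Choose $\lambda>0$ with $\lambda^\beta>\Theta$, and suppose that $e^{-\lambda t}u$ attains a positive maximum over $[0,T]\times\Ob$ at $(t_0,x_0)$. Then $u(t_0-s,x_0)\le e^{-\lambda s}u(t_0,x_0)$ for all $s>0$. Since $\int_0^\infty(1-e^{-\lambda s})k(s)\,ds=\lambda^\beta$, formula \eqref{march} gives
$$
Au=Lu+cu\ge(\lambda^\beta-\Theta)u>0\quad\text{at }(t_0,x_0),
$$
contrary to Lemma 1\,(i). Thus $u\le0$. The same argument applies to $-u$, so $u=0$. \hfill$\Box$

\section{Uniqueness in a particular case}

Let $d\mu=\varkappa(t)\,dt$, where $0\le\varkappa\in W_1^1(0,T)$ and $\varkappa\not\equiv0$. Integration by parts shows that
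\begin{equation}\label{parts}
\int\varkappa\,Lf\,dt=\int(\kappa-\Theta\varkappa)f\,dt,\qquad f\in C_0^\gamma,
\end{equation}
where $\Gamma(1-\beta)\kappa(t)=(T-t)^{-\beta}\varkappa(T)-\int_t^T(s-t)^{-\beta}\varkappa'(s)\,ds$. In this case we can apply the method to $u$ instead of $v$, without averaging.

\medskip\noindent
{\bf Theorem 2}. {\it For such $\mu$, Theorem {\rm1} remains true if {\rm(H2)} is omitted and the inequality $(D_t^\beta-\Theta)h\ge0$ in {\rm(H4)} is replaced by $h\ge0$ and $\kappa\ge\Theta\varkappa$.}

\medskip\noindent{\it Proof}. Step 1 still gives $u\in C([0,T];C^2(\Ob))$, \eqref{lin}, \eqref{Amean} and $c\ge0$. Suppose that $W=\int\varkappa|u|\,dt$ attains a positive maximum at $x^*$. Fix $x=x^*$ and put $\eta=\kappa-\Theta\varkappa+c\varkappa\ge0$. From \eqref{lin}, \eqref{Amean} and \eqref{parts} we have $\int\eta u\,dt=z\int\varkappa h\,dt$. Hence Lemmas 1\,(ii) and 2 yield
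$$
0\ge\int\varkappa(\sgn u)Au\,dt\ge\delta\!\int\varkappa Nu\,dt+\!\int\eta|u|\,dt-|z|\!\int\varkappa h\,dt\ge\delta\!\int\varkappa Nu\,dt .
$$
So $Nu(t^*,x^*)=0$, and \eqref{sign} gives $W(x^*)=|\int\varkappa u\,dt|=0$, a contradiction. Therefore $\varkappa u\equiv0$.

The weight $\varkappa$ cannot vanish on an interval $[t_1,t_2]\subset(0,t^*)$ with $t_1<t_2$. Otherwise take a smooth $f\ge0$, $f\not\equiv0$, supported in $(t_1,t_2)$. By \eqref{march}, $Lf=0$ for $t\le t_1$ and $Lf<0$ for $t\ge t_2$. Then the left-hand side of \eqref{parts} is negative, while the right-hand side is not. By continuity, $u=0$ on $[0,t^*]\times\Ob$, and Step 4 finishes the proof. \hfill$\Box$

\section{Additional remarks}

Let us verify that Theorem 1 contains \cite[Theorem 3]{JK}. The assumptions made there on $A$, $\omega$ and the solutions include those of Section 1 and \eqref{reg}. The restriction $\alpha<1-\beta$ costs nothing, since $\alpha$ may be decreased. The remaining hypotheses are obtained as follows.

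\begin{enumerate}
\item In \cite{JK}, the functions $a,a_w,b_w$ belong to a subspace of
$$
C\bigl(\R;C^{\alpha+\beta}([0,T];C^\alpha(\Ob))\bigr)\cap C^1\bigl(\R;L_\infty((0,T)\times\Omega)\bigr).
$$
This implies (H1).
\item It is assumed there that $F_{ww},F_{wt}\ge0$ for $w\in[\hat m,\tilde m]$, and that $u^1_t,u^2_t\ge0$ unless $a_{ww}=b_{ww}=0$. This implies (H2).
\item Both parts of (H3) are assumed there.
\item The inequality $F_w\le\Theta$ is assumed there with $\Theta=\sup S$, where $S=\{\theta:(D_t^\beta-\theta)h\ge0\}$. This inequality forces $S\ne\emptyset$. The set $S$ is closed, and it is bounded above because $h$ is positive somewhere. So $\Theta\in S$, which gives (H4).
\end{enumerate}

The further smoothness conditions of \cite{JK}, namely $u^j_t\in C^{\bar\alpha}([0,T];L_\infty(\Omega))$ with $\bar\alpha>\max\{2\beta-1,0\}$ and the corresponding conditions on $a_t$, $a_{ww}$, $a_{wt}$, $b_{ww}$, $b_{wt}$, are not needed. Hypothesis (H2) was used only to make $c$ nonincreasing in $t$.

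Likewise, Theorem 2 contains \cite[Theorem 4]{JK}. The condition $\Theta<\sup\{\theta:\kappa\ge\theta\varkappa\}$ imposed there implies $\kappa\ge\Theta\varkappa$, and the smoothness required of $a,a_w,b_w$ again implies (H1). The states there are uniformly $(\alpha+\beta)$-H\"older in $t$ and $\alpha$-H\"older in $x$. Their mixed differences are thus bounded by $C|t-t'|^{(1-\vartheta)(\alpha+\beta)}|x-x'|^{\vartheta\alpha}$ for any $\vartheta\in(0,1)$. For small $\vartheta$ this gives \eqref{reg} with $\vartheta\alpha$ in place of $\alpha$.

\end{document}
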